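\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{indentfirst}
\usepackage[left=2.5cm,top=2.5cm,right=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the large deviation principle for a branching process
in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract}. We give a half-page proof of the large deviation principle
of Huang and Liu for $\log Z_n$, where $(Z_n)$ is a supercritical branching
process in a random environment. The law of large numbers gives the limit of
$\E Z_{n+1}^t/\E Z_n^t$, and the G\"artner-Ellis theorem then applies. Neither
the martingale limit $W$ nor a change of measure is used. A quantitative form
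of the same argument gives short proofs of their theorems on the moments of
$Z_n$, the harmonic moments of $W$ and the moderate deviations of $\log Z_n$.
Their boundedness assumptions are not needed in any of the four results.

\section{Introduction and main results}

Branching processes in a random environment go back to Smith \& Wilkinson
(1969, \cite{smith}) and Athreya \& Karlin (1971, \cite{ak}). In the
supercritical case, the exponential rates of the upper and lower deviations of
the population size $Z_n$ were found by Bansaye \& Berestycki (2009,
\cite{bb}). Huang \& Liu (2012, \cite{hl}) obtained a large deviation principle
for $\log Z_n$ from the exact asymptotics of the moments of $Z_n$, which they
derived from a criterion for the harmonic moments of the martingale limit.
Lower deviations and harmonic moments were studied further by Bansaye \&
B\"oinghoff (2013, \cite{bbo}) and by Grama, Liu \& Miqueu (2017, \cite{glm1};
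2023, \cite{glm2}). Our purpose is to prove the main theorem of \cite{hl}, the
large deviation principle, by looking at a single generation. We then recover
three companion theorems of \cite{hl} by the same method.

We first fix the model. The environment $\xi=(\xi_0,\xi_1,\dots)$ is an i.i.d.\
sequence in a measurable space $\Theta$, and each $\theta\in\Theta$ carries an
offspring law $(p_j(\theta))_{j\geq0}$. Given $\xi$, the variables $X_{n,i}$
$(n\geq0,\ i\geq1)$ are independent, and $X_{n,i}$ has law
$(p_j(\xi_n))_{j\geq 0}$. The process is
\begin{equation}
Z_0=1,\qquad Z_{n+1}=X_{n,1}+\dots+X_{n,Z_n}.
\end{equation}
We write $\PP_\xi,\E_\xi$ for the \emph{quenched} probability and expectation
(given $\xi$), and $\PP,\E$ for the \emph{annealed} ones. Put $p_j=p_j(\xi_0)$
and
\[
m_n=\E_\xi X_{n,1},\qquad \Pi_n=m_0\cdots m_{n-1}\quad(\Pi_0=1),\qquad
W_n=Z_n/\Pi_n .
\]
The positive martingale $(W_n)$ has mean $1$ and a finite a.s.\ limit $W$. We
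keep the standing assumptions of \cite{hl}:
\begin{equation}\label{standing}
p_0=0\ \text{ a.s.},\qquad \E\log m_0\in(0,\infty),\qquad
\E\frac{Z_1}{m_0}\log Z_1<\infty .
\end{equation}
In particular $1\leq m_0<\infty$ a.s., $\PP(m_0>1)>0$ and $\E p_1<1$.

\medskip
For $t,x\in\R$, let $\Lambda(t)=\log\E m_0^t$ and
$\Lambda^*(x)=\sup_{t\in\R}\{tx-\Lambda(t)\}$. Real random variables $Y_n$ are
said to satisfy the \emph{large deviation principle} (LDP) with speed $v_n$ and
rate function $I$ if, for every Borel set $B$, with interior $B^o$ and closure
$\bar B$,
\[
-\inf_{B^o}I\leq\liminf_{n\to\infty}\frac1{v_n}\log\PP(Y_n\in B)
\leq\limsup_{n\to\infty}\frac1{v_n}\log\PP(Y_n\in B)\leq-\inf_{\bar B}I .
\]

\begin{thm}[Large deviation principle]\label{LDP}
Suppose that $p_1=0$ a.s.\ and that $\E Z_1^s<\infty$ for every $s>1$. Then
$\frac1n\log Z_n$ satisfies the LDP with speed $n$ and rate function
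$\Lambda^*$.
\end{thm}

This is Theorem 1.1 of \cite{hl}, where it is also assumed that $m_0$ is not
constant and that

\medskip
\noindent(\textbf{H}) \emph{$m_0\geq A_1$ and
$\E_\xi Z_1^{1+\delta}\leq A^{1+\delta}$ a.s., for some constants $\delta>0$
and $A>A_1>1$.}

\medskip
\noindent\textbf{Remark.} The contribution here is the proof. For the tail
probabilities it is already known that (H) can be dropped: see \cite{bb} for
the upper tail and \cite[Theorem 3.1]{bbo} for the lower tail. The proofs in
\cite{bb,bbo,glm1,hl} all compare $Z_n$ with $\Pi_n$, using a tilted
environment and the non-degeneracy or the moments of $W$. The closest precedent
for our argument is the use of the ratios $Z_{n+1}/Z_n$ in \cite{bb}, and
especially in \cite[Lemma 4.2]{bbo}. There the law of large numbers is applied
to negative moments of $Z_{n+1}/(m_nZ_n)$, as one step in the upper bound for
lower deviations. We apply it to the annealed moments of $Z_{n+1}/Z_n$ itself,
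of every real order. This gives both bounds for both tails at once, and no
comparison with $\Pi_n$ is required.

\medskip
The next two theorems are the route to Theorem \ref{LDP} in \cite{hl}. We do
not need them for that purpose, but they follow once a rate is put into the law
of large numbers. For $b\geq0$, consider the condition
\begin{equation}\tag{$L_b$}
\E\, m_0^{b-1}Z_1\log Z_1<\infty .
\end{equation}
It becomes stronger as $b$ increases. Condition $(L_0)$ is part of
(\ref{standing}). Assumption (H) implies $(L_b)$ for every $b$, because it
gives $1\leq m_0\leq A$ and $\E Z_1^{1+\delta}<\infty$.

\begin{thm}[Moments of $Z_n$]\label{MOM}
The sequence $\E Z_n^t/(\E m_0^t)^n$ has a limit in $(0,\infty)$ in each of the
following cases:
\begin{itemize}
\item[(i)] $0<t\leq1$ and $(L_t)$ holds;
\item[(ii)] $t>1$ and $\E Z_1^t<\infty$;
\item[(iii)] $t<0$ and $\E p_1<\E m_0^t$.
\end{itemize}
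\end{thm}

This is Theorem 1.3 of \cite{hl}, without the assumptions (H) and
$\operatorname{ess\,sup}p_1<1$ made there in case (iii). The other negative
orders are studied in \cite{glm1}. Models with immigration or control are
treated by Gonz\'alez, Minuesa, del Puerto \& Vidyashankar (2026, \cite{gmpv}).

\begin{thm}[Harmonic moments of $W$]\label{HAR}
If $a>0$ and $(L_a)$ holds, then
\[
\E W^{-a}<\infty\quad\Longleftrightarrow\quad \E p_1m_0^a<1 .
\]
\end{thm}

\noindent\textbf{Remark.} Theorem 1.4 of \cite{hl} is this equivalence under
(H) and $\operatorname{ess\,sup}p_1<1$. The 2016 preprint of \cite{glm2} states
it when $\E m_0^p<\infty$ for some $p>a$. The published version acknowledges a
gap in the original manuscript, and its critical value is quoted under
boundedness assumptions by Chen \& Zhang (2026, \cite{cz}). The arguments of
\cite{hl} and of that preprint iterate a functional equation for the Laplace
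transform of $W$, first to obtain some polynomial decay and then to reach the
critical exponent. We bound $\E W_n^{-a}$ directly.

\medskip
Finally, let $(a_n)$ be a positive sequence with $a_n/n\to0$ and
$a_n/\sqrt n\to\infty$. The following result is Theorem 1.6 of \cite{hl}, with
a moment condition in place of (H).

\begin{thm}[Moderate deviation principle]\label{MDP}
Suppose that $(L_s)$ holds for some $s>0$ and that $\log m_0$ has variance
$\sigma^2\in(0,\infty)$. Then $(\log Z_n-n\E\log m_0)/a_n$ satisfies the LDP
with speed $a_n^2/n$ and rate function $x^2/(2\sigma^2)$.
\end{thm}

Section \ref{S2} contains the whole proof of Theorem \ref{LDP} and uses nothing
from the later sections. Theorems \ref{HAR}, \ref{MOM} and \ref{MDP} are proved
in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively. We do not revisit the
central limit theorems of \cite{hl}.

\section{Large deviations for $\log Z_n$}\label{S2}

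For $k\geq1$, let
\[
M_k=\frac{X_{0,1}+\dots+X_{0,k}}{k}.
\]
Then $M_k\geq1$, and $M_k\to m_0$ a.s.\ by the strong law of large numbers
under $\PP_\xi$. Under $\PP$, the rows $(\xi_n,X_{n,1},X_{n,2},\dots)$,
$n\geq0$, are i.i.d., and $Z_n$ is a function of the rows $0,\dots,n-1$. Hence
\begin{equation}\label{markov}
\text{given the rows $0,\dots,n-1$, on $\{Z_n=k\}$,}\quad
(\xi_n,Z_{n+1})\ \text{has the law of}\ (\xi_0,kM_k).
\end{equation}

As in \cite{hl}, we use the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{dz}:
\emph{if $\frac1n\log\E e^{ntY_n}\to\Lambda(t)$ for every $t\in\R$, where
$\Lambda$ is finite and differentiable on $\R$, then $(Y_n)$ satisfies the LDP
with speed $n$ and rate function $\Lambda^*$.}

\begin{proof}[Proof of Theorem \ref{LDP}]
Fix $t\in\R$ and put $s=2|t|+2$. Since $M_k\geq1$ and $x\mapsto x^s$ is convex,
\[
\E M_k^{2t}\leq\E M_k^s\leq\E Z_1^s<\infty .
\]
So the sequence $(M_k^t)$, which tends to $m_0^t$ a.s., is bounded in $L^2$,
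and therefore
\[
c(k):=\E M_k^t\longrightarrow\E m_0^t\in(0,\infty)\qquad(k\to\infty).
\]
By (\ref{markov}), $\E Z_{n+1}^t=\E[Z_n^t\,c(Z_n)]$. In particular all these
moments are finite, since $c$ is bounded. As $p_0=p_1=0$, we have
$Z_n\geq2^n$, whence
\[
\inf_{k\geq2^n}c(k)\;\leq\;\frac{\E Z_{n+1}^t}{\E Z_n^t}\;\leq\;
\sup_{k\geq2^n}c(k).
\]
Both bounds tend to $\E m_0^t$. Taking logarithms and Ces\`aro means, we get
\[
\frac1n\log\E e^{t\log Z_n}=\frac1n\log\E Z_n^t\longrightarrow\Lambda(t).
\]
The function $\Lambda$ is the logarithm of a Laplace transform that is finite
on $\R$, so it is differentiable. The G\"artner-Ellis theorem with
$Y_n=\frac1n\log Z_n$ completes the proof.
\end{proof}

\section{Harmonic moments of $W$}\label{S3}

From now on $p_1$ may be positive. Call a function
$\varepsilon:(0,\infty)\to[0,\infty)$ \emph{admissible} if it is nonincreasing
and $\int_1^\infty\varepsilon(x)\,dx/x<\infty$. The following lemma sharpens
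the argument of Section \ref{S2}: when the one-step errors are bounded by an
admissible function, together they only contribute a constant factor.

\begin{lem}\label{key}
Let $t\in\R$, let $w:\Theta\to(0,\infty)$ be measurable, and write
$w_n=w(\xi_n)$. Suppose that $\E w_0m_0^t=1$, that $\E w_0p_1<1$, and that for
some admissible $\varepsilon$,
\begin{equation}\label{rate}
|\E w_0M_k^t-1|\leq\varepsilon(k)\qquad(k\geq1).
\end{equation}
Put $V_n=w_0\cdots w_{n-1}Z_n^t$, with $V_0=1$. Then $\E V_n$ has a limit in
$(0,\infty)$.
\end{lem}

The proof uses the classical method of Lyapunov functions. Summability
conditions of this type are familiar from population-size-dependent branching;
see Klebaner (1984, \cite{kl}). A downward induction on the population size is
used for Laplace transforms in the preprint of \cite{glm2}, and positivity is
likewise obtained from large populations in \cite{gmpv}.

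\begin{proof}
For a bounded function $f$ on $\{1,2,\dots\}$, set
$Qf(k)=\E[w_0M_k^tf(kM_k)]$. Then $|Q1-1|\leq\varepsilon$, and by
(\ref{markov}),
\begin{equation}\label{step}
\E[V_{n+1}f(Z_{n+1})]=\E[V_n\,Qf(Z_n)].
\end{equation}
Since $M_k\geq1$, the value $Qf(k)$ depends only on the restriction of $f$ to
$[k,\infty)$. Jensen's inequality under $\PP_\xi$ gives $Q1\leq1$ if
$t\in[0,1]$, and $Q1\geq1$ otherwise. So $\E V_n$ is monotone, and it suffices
to bound it away from $0$ and $\infty$.

Let $g(k)=\int_{k/2}^\infty\varepsilon(x)\,dx/x$, so that $g(k)\to0$. As
$\varepsilon$ is nonincreasing,
\[
g(ky)\leq g(k)-\varepsilon(k)\log\min(y,2)\qquad(y\geq1).
\]
With $d(k)=\E[w_0M_k^t\log\min(M_k,2)]$, this gives
\[
Qg(k)\leq(1+\varepsilon(k))g(k)-\varepsilon(k)d(k).
\]
By Fatou's lemma, $\liminf_kd(k)\geq\E[w_0m_0^t\log\min(m_0,2)]>0$. Choose
$c>0$ and an integer $K\geq1$ such that $d(k)\geq2c$ and $g(k)<c$ for
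$k\geq K$. Then $Qg\leq g-c\varepsilon$ on $[K,\infty)$, and consequently
\begin{equation}\label{lyap}
Q(c+g)\leq c+g\quad\text{and}\quad Q(c-g)\geq c-g>0\qquad\text{on }[K,\infty).
\end{equation}

\emph{Upper bound.} Put $h=c+g$ on $[K,\infty)$, and define
$h(K-1),\dots,h(1)$ in this order, as follows. In the identity
\[
Qh(k)=\E[w_0p_1^k]\,h(k)+\E[w_0M_k^th(kM_k);\,M_k>1],
\]
the last term is finite and involves only values of $h$ already defined. As
$\E w_0p_1^k\leq\E w_0p_1<1$, we can take $h(k)\geq c$ so large that
$Qh(k)\leq h(k)$. Now $h$ is bounded, and $h\geq c$ and $Qh\leq h$ everywhere.
By (\ref{step}),
\[
c\,\E V_n\leq\E[V_nh(Z_n)]\leq h(1).
\]

\emph{Lower bound.} Put $\ell=(c-g)\mathbf 1_{[K,\infty)}$, so that
$0\leq\ell\leq c$. The inequality $Q\ell(k)\geq\ell(k)$ holds for $k\geq K$ by
(\ref{lyap}), and for $k<K$ because then $\ell(k)=0$. By (\ref{step}),
\[
c\,\E V_n\geq\E[V_n\ell(Z_n)]\geq\E[V_K\ell(Z_K)]\qquad(n\geq K).
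\]
The right side is positive, since
$\PP(Z_K\geq K)\geq\PP(X_{j,1}\geq2\text{ for all }j<K)=(1-\E p_1)^K>0$.
\end{proof}

Condition (\ref{rate}) will be checked by a standard truncation.

\begin{lem}\label{trunc}
Let $b\geq0$ and assume $(L_b)$. Then $\E m_0^b<\infty$, and there is an
admissible $\varepsilon_b$ such that
\[
\E\big[m_0^b(1-M_k/m_0)^+\big]\leq\varepsilon_b(k)\qquad(k\geq1).
\]
\end{lem}

\begin{proof}
Jensen's inequality gives $\E_\xi Z_1\log Z_1\geq m_0\log m_0$. So
$\E m_0^b\log m_0<\infty$, and hence $\E m_0^b<\infty$. Let $M_k'$ be the
average of the variables $X_{0,i}\mathbf 1_{\{X_{0,i}\leq\sqrt k\}}$,
$1\leq i\leq k$. Its quenched variance is at most
$k^{-1}\sqrt k\,m_0\leq k^{-1/2}m_0^2$. Since $M_k\geq M_k'$,
\[
\E_\xi(m_0-M_k)^+\leq(m_0-\E_\xi M_k')+\E_\xi|M_k'-\E_\xi M_k'|
\leq\E_\xi[Z_1;Z_1>\sqrt k\,]+k^{-1/4}m_0 .
\]
Multiplying by $m_0^{b-1}$ and taking expectations gives the required
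inequality, with
\[
\varepsilon_b(x)=\E[m_0^{b-1}Z_1;Z_1>\sqrt x\,]+x^{-1/4}\,\E m_0^b .
\]
This function is finite and nonincreasing, and by Fubini's theorem
\[
\int_1^\infty\varepsilon_b(x)\frac{dx}x
=2\,\E m_0^{b-1}Z_1\log Z_1+4\,\E m_0^b<\infty.\qedhere
\]
\end{proof}

For $a,y>0$ we have $1-y^a\leq\max(a,1)(1-y)^+$. As $M_k\geq1$, it follows that
\begin{equation}\label{elem}
M_k^{-a}-m_0^{-a}=M_k^{-a}\big(1-(M_k/m_0)^a\big)\leq\max(a,1)\,(1-M_k/m_0)^+ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{HAR}]
Suppose that $\E p_1m_0^a<1$. By Jensen's inequality, (\ref{elem}) and Lemma
\ref{trunc},
\[
0\leq\E m_0^aM_k^{-a}-1\leq\max(a,1)\,\varepsilon_a(k).
\]
So Lemma \ref{key} applies with $t=-a$ and $w_n=m_n^a$. Here $V_n=W_n^{-a}$,
and we obtain
\begin{equation}\label{bounded}
\sup_n\E W_n^{-a}<\infty .
\end{equation}
Fatou's lemma then gives $\E W^{-a}<\infty$.

For the converse we repeat the short argument of \cite{hl}. On $\{Z_1=1\}$ we
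have $W=W'/m_0$, where $W'$ is the copy of $W$ built from the rows $1,2,\dots$,
which is independent of $(\xi_0,Z_1)$. Thus
\[
\E W^{-a}=\E[p_1m_0^a]\;\E W^{-a}+\E[W^{-a};Z_1\geq2].
\]
The last term is positive, because $W<\infty$ a.s.\ and $\PP(Z_1\geq2)>0$.
Hence $\E W^{-a}<\infty$ forces $\E p_1m_0^a<1$.
\end{proof}

\section{Moments of $Z_n$}\label{S4}

For orders $t>1$ we use the Marcinkiewicz-Zygmund inequality
\cite[Section 10.3]{ct}: \emph{if $U_1,\dots,U_k$ are i.i.d.\ and centered,
then, with a constant $B_t$ depending only on $t$,}
\begin{equation}\label{MZ}
\E\Big|\sum_{i=1}^kU_i\Big|^t\leq B_t\,\E\Big(\sum_{i=1}^kU_i^2\Big)^{t/2}
\leq B_t\,k^{\max(1,t/2)}\,\E|U_1|^t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{MOM}]
In each case $\E m_0^t$ is finite. Also $\E p_1<\E m_0^t$: this is assumed in
(iii), and for $t>0$ it holds because $\E p_1<1\leq m_0$. We apply Lemma
\ref{key} with the constant weight $w=1/\E m_0^t$, for which
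$V_n=Z_n^t/(\E m_0^t)^n$. It only remains to bound $|\E M_k^t-\E m_0^t|$ by an
admissible function. The sign of the difference is given by Jensen's
inequality.

(i) Since $1-y^t\leq(1-y)^+$ for $y>0$, Lemma \ref{trunc} gives
\[
0\leq\E m_0^t-\E M_k^t=\E\big[m_0^t\big(1-(M_k/m_0)^t\big)\big]
\leq\varepsilon_t(k).
\]

(ii) Apply (\ref{MZ}) under $\PP_\xi$ to $U_i=X_{0,i}-m_0$, and integrate over
$\xi$. In the norm of $L^t(\PP)$ this gives $\|M_k-m_0\|_t\leq Ck^{-\eta}$,
where $\eta=\min(1-1/t,1/2)>0$. Hence
$\|M_k\|_t\leq\|m_0\|_t+Ck^{-\eta}$, and for some constant $C'$,
\[
0\leq\E M_k^t-\E m_0^t\leq C'k^{-\eta}.
\]

(iii) By (\ref{elem}) and Lemma \ref{trunc} with $b=0$,
\[
0\leq\E M_k^t-\E m_0^t\leq\max(|t|,1)\,\varepsilon_0(k).\qedhere
\]
\end{proof}

\section{Moderate deviations for $\log Z_n$}\label{S5}

As in the second proof in \cite[Section 4]{hl}, we show that the last term of
$\log Z_n=\log\Pi_n+\log W_n$ is negligible. The estimate needed for this now
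comes from (\ref{bounded}). We use two standard facts.
\begin{itemize}
\item[(a)] If $U_1,U_2,\dots$ are i.i.d.\ and centered, with variance
$\sigma^2>0$ and with $\E e^{tU_1}<\infty$ for $t$ near $0$, then
$(U_1+\dots+U_n)/a_n$ satisfies the LDP with speed $a_n^2/n$ and rate function
$x^2/(2\sigma^2)$ \cite[Theorem 3.7.1]{dz}.
\item[(b)] Let $(Y_n)$ satisfy the LDP with speed $v_n\to\infty$ and a rate
function with compact level sets. If
$v_n^{-1}\log\PP(|Y_n'-Y_n|>\eta)\to-\infty$ for every $\eta>0$, then $(Y_n')$
satisfies the same LDP \cite[Theorem 4.2.13]{dz}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{MDP}]
By Lemma \ref{trunc}, $\E m_0^t<\infty$ for all $t\leq s$. So (a) gives the
stated LDP for $(\log\Pi_n-n\E\log m_0)/a_n$. By dominated convergence,
$\E p_1m_0^r\to\E p_1<1$ as $r\downarrow0$. Fix $r\in(0,s]$ with
$\E p_1m_0^r<1$. Then $(L_r)$ holds, and $C:=\sup_n\E W_n^{-r}$ is finite by
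(\ref{bounded}). Since $\E W_n=1$, Markov's inequality gives, for every
$\eta>0$,
\[
\PP(|\log W_n|>\eta a_n)\leq e^{-\eta a_n}+Ce^{-r\eta a_n}.
\]
As $a_n\to\infty$ and $n/a_n\to\infty$, we conclude that
$\frac n{a_n^2}\log\PP(|\log W_n|>\eta a_n)\to-\infty$. The theorem follows
from (b).
\end{proof}

\end{document}
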